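\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{cond}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\En}{\mathbb E_n}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sc}{{\mathcal S^{\rm c}}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\hL}{\hat{\mathcal L}_\tau}
\newcommand{\T}{{\rm T}}
\newcommand{\bx}{\bm x}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\ba}{\bm a}
\newcommand{\bb}{\bm b}
\newcommand{\be}{\bm e}
\newcommand{\bg}{\bm g}
\newcommand{\bbeta}{\bm\beta}
\newcommand{\bD}{\bm\Delta}
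\newcommand{\bora}{\hat{\bm\beta}^{\rm ora}}

\title{A Short Proof of the Oracle Properties of\\
Iteratively Reweighted $\ell_1$-Penalized Huber Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pan, Sun and Zhou showed that iteratively reweighted $\ell_1$-penalized Huber
regression attains the oracle rate when the noise has only a finite variance,
and returns the oracle estimator itself under slightly stronger moment
conditions. We derive both results from one deterministic recursion.
The probabilistic part needs only Bernstein's and Markov's inequalities and
finite union bounds. Two assumptions of the strong oracle theorem turn out to be
unnecessary. The weak oracle theorem needs two tuning conditions that the
original argument uses but the original statement omits; we show by example that
neither can be dropped.
\end{abstract}

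\section{Introduction}

Let $(y_1,\bx_1),\ldots,(y_n,\bx_n)$ be independent copies of a pair
$(y,\bx)\in\RR\times\RR^d$ with
\[
 y=\bx^\T\bbeta^*+\varepsilon,\qquad \EE(\varepsilon\mid\bx)=0 .
\]
The support $\cS$ of $\bbeta^*$ has $s$ elements, $d$ may far exceed $n$, and the
noise may be skewed, heteroscedastic and heavy-tailed. To estimate $\bbeta^*$,
Pan, Sun and Zhou \cite{PSZ} solve a sequence of weighted $\ell_1$-penalized Huber
regressions, computing each set of weights from the preceding solution.

Their main result \cite[Section~2.4]{PSZ} has two parts. Both assume that the
nonzero coefficients are at least of order $\sqrt{\log(d)/n}$. The \emph{weak
oracle property} says that after $O(\log\log d)$ steps the error has the same rate
as that of the oracle estimator, which is told $\cS$. The \emph{strong oracle
property} says that after $O(\log s)$ steps the two estimators are equal.

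We prove both parts from scratch, as Theorems~\ref{thm:weak} and
\ref{thm:strong}. Three observations shorten the argument.
\begin{enumerate}
\item The original proof enlarges $\cS$ at each step, controls the size of the
enlarged sets by induction, and runs a second induction on sets for the strong
property. We track one number instead: the distance from the current weights to
weights that vanish on $\cS$ and are large off $\cS$. The same recursion gives
both properties.
\item The original proof establishes restricted strong convexity twice, at
$\bbeta^*$ and near the oracle estimator, using Talagrand's inequality,
symmetrization, contraction and Gaussian comparison. We note that it holds at
\emph{every} point with few large residuals, on one event that concerns the
design alone. Rounding to a lattice shows that this event is likely.
\item The original proof bounds the oracle score with a chaining inequality and a
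Bahadur representation, both taken from other work. We use an exact identity: the
gradients at $\bbeta^*$ and at the oracle estimator differ by a sample Gram
matrix, with a few observations downweighted, applied to the estimation error.
This also removes the irrepresentable-type condition on the design and the
anti-concentration condition on the noise.
\end{enumerate}

Read literally, the weak oracle statement in \cite{PSZ} is false for some of the
tuning parameters that it admits. We prove it with two corrections, explained in
Remark~\ref{rmk:weak}, and Proposition~\ref{prop:sharp} shows that both are
needed. Our comparisons are with the arXiv text of \cite{PSZ}. We do not revisit
its analysis of the inner optimization algorithm or its discussion of other
losses.

\subsection{Related literature}

The earlier work on which we draw falls into three groups.

\medskip\noindent
{\sc Reweighting}: The algorithm is the local linear approximation of Zou and Li
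\cite{ZL}. Geometric decay of the error, and recovery of the oracle estimator in
$O(\log s)$ steps, are due to T.~Zhang \cite{Z10,Z13} for least squares; see also
\cite{FXZ,FLSZ}. Huang and Zhang \cite{HZ} treat general convex losses. They
combine a basic inequality for the symmetrized Bregman divergence with a bound on
the weights in terms of the previous error, and Proposition~\ref{prop:det} is a
streamlined form of that scheme. The comparison of a slope of the penalty with the
curvature of the loss appears in \cite{LW,FZ}, and \cite{FZ} also uses a split
into $\ell_\infty$ and $\ell_2$ parts. Results like those of \cite{PSZ} were later
obtained for smoothed quantile and robust expectile regression \cite{TWZ,MTWZ}.

\medskip\noindent
{\sc Curvature}: Bounding a robust loss below by a truncated square is standard
\cite{L17,SZF}, and Loh \cite{L18} uses nets of sparse vectors to obtain curvature
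at $\bbeta^*$. In low dimensions, Pensia, Jog and Loh \cite{PJL} deduce curvature
from stability of the design under deletion of observations. That idea lies behind
our second and third observations. Passing from sparse vectors to a cone is a
familiar step in compressed sensing \cite{RZ,O,LM}. The polytope we use for it is
the one studied by Cai and Zhang \cite{CZ}.

\medskip\noindent
{\sc Scores}: Our bounds on the score at $\bbeta^*$ are the usual ones for
adaptive Huber regression \cite{SZF,PSZ}, and we repeat their short proof. To treat
the oracle score we project each inactive covariate off the active ones, as is done
in high-dimensional inference \cite{ZZ,NL}.

\subsection{Notation}

We assume $s\ge1$ and $d\ge2$. The vectors $\be_j$ form the standard basis,
$\bu_\cS$ is the restriction of $\bu$ to $\cS$, and $\circ$ is the entrywise
product. We write $\En$ for the average over the sample and
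$\varepsilon_i(\bbeta)=y_i-\bx_i^\T\bbeta$ for the residuals. Given a confidence
parameter $t\ge0$, put
\[
 \bar\lambda=\sigma_2\sqrt{(\log d+t)/n},
\]
with $\sigma_2$ as in Condition~\ref{c:moment}. Constants, including those implied
by $\lesssim$ and $\asymp$, may depend on the penalty, on
$\gamma_0,\gamma_1,\sigma_{\bx},\rho_l,\eta,a_\eta$ below, and on parameters that
are declared fixed. They do not depend on $n,d,s,t,q,\tau,\lambda,\sigma_2$ or
$\bbeta^*$.

\section{Reweighted Huber $M$-estimation}

\subsection{The procedure and its assumptions}

For $\tau>0$ let $\psi(u)=\max\{-\tau,\min(u,\tau)\}$. The empirical Huber loss
and its gradient are
\[
 \hL(\bbeta)=\frac1n\sum_{i=1}^n\int_0^{\varepsilon_i(\bbeta)}\psi(u)\,du,
 \qquad
 \nabla\hL(\bbeta)=-\frac1n\sum_{i=1}^n\psi(\varepsilon_i(\bbeta))\,\bx_i .
\]
The oracle estimator $\bora$ is any minimizer of $\hL$ among vectors supported in
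$\cS$. As in \cite{PSZ}, we separate the score into a centered part and a bias:
\[
 \bw^*=\nabla\hL(\bbeta^*)-\EE\nabla\hL(\bbeta^*),\qquad
 b^*_\tau=\|\EE\{\psi(\varepsilon)\bx\}\|_2 .
\]

\begin{cond}\label{c:moment}
For all unit vectors $\bu$, $\EE\exp(|\bu^\T\bx|/\sigma_{\bx})\le2$. The smallest
eigenvalue $\rho_l$ of $\Sigma=\EE(\bx\bx^\T)$ is positive, and
$\EE(\varepsilon^2\mid\bx)\le\sigma_2^2$.
\end{cond}

\begin{cond}\label{c:penalty}
The derivative of the penalty is $p_\lambda'(u)=\lambda p'(u/\lambda)$, where
$p':[0,\infty)\to[0,1]$ is nonincreasing and $p'(0)=1$. The numbers
$\gamma_1>\gamma_0>0$ satisfy $p'(\gamma_0)>0$ and $p'(\gamma_1)=0$.
\end{cond}

The sub-exponential tail bound assumed in \cite{PSZ} gives the first inequality in
Condition~\ref{c:moment} once $\sigma_{\bx}$ is multiplied by a constant.
Condition~\ref{c:penalty} covers the SCAD, MC+ and capped-$\ell_1$ penalties.

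Start from $\bbeta^{(0)}=\bm0$ and put
$\lambda_j^{(\ell)}=p'_\lambda(|\beta_j^{(\ell)}|)$. Step $\ell$ of the procedure
minimizes $\hL(\bbeta)+\|\bm\lambda^{(\ell-1)}\circ\bbeta\|_1$, possibly
inexactly. We call $\{\bbeta^{(\ell)}\}_{\ell\ge0}$ an \emph{$\epsilon$-path} if,
for each $\ell\ge1$,
\begin{equation}\label{kkt}
 \|\nabla\hL(\bbeta^{(\ell)})+\bm\lambda^{(\ell-1)}\circ\bm\xi\|_\infty\le\epsilon
 \quad\text{for some }\bm\xi\in\partial\|\bbeta^{(\ell)}\|_1 .
\end{equation}
The $0$-paths are the sequences of exact minimizers. The beta-min condition is
\begin{equation}\label{betamin}
 \min_{j\in\cS}|\beta_j^*|\ge(\gamma_0+\gamma_1)\lambda .
\end{equation}

\subsection{Deterministic analysis}

By convexity,
$D_{\bbeta}(\bD):=\langle\nabla\hL(\bbeta+\bD)-\nabla\hL(\bbeta),\bD\rangle$ is
nonnegative. We use a form of restricted strong convexity that also covers large
$\bD$, so that no localization step is needed.

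\begin{definition}
We say that ${\rm RSC}(\kappa,r,L)$ holds at $\bbeta$ if
\[
 D_{\bbeta}(\bD)\ge\kappa\|\bD\|_2\min(\|\bD\|_2,r)
 \quad\text{whenever }\|\bD\|_1\le L\sqrt s\,\|\bD\|_2 .
\]
\end{definition}

The reference point $\bbeta^\circ$ in the next result will be $\bbeta^*$ for the
weak oracle property and $\bora$ for the strong one.

\begin{proposition}\label{prop:det}
Assume Condition~\ref{c:penalty}. Given $0<K<\kappa$, set
\begin{equation}\label{consts}
 \delta=\frac K\kappa,\qquad \nu=\frac12\min\{p'(\gamma_0),K\gamma_0\},\qquad
 L=1+\frac{3}{\nu(1-\delta)} .
\end{equation}
Let $\bbeta^\circ$ be supported in $\cS$, and suppose that
\begin{itemize}
\item[\rm(i)] $p'_\lambda(|z|)\le K|z-\beta_j^\circ|$ for all $j\in\cS$ and
$z\in\RR$;
\item[\rm(ii)] $\nabla\hL(\bbeta^\circ)=\bw+\bb$, where
$\|\bw\|_\infty+\epsilon\le\nu\lambda$ and $\|\bb\|_2\le\sqrt s\,\lambda$;
\item[\rm(iii)] ${\rm RSC}(\kappa,r,L)$ holds at $\bbeta^\circ$ for some
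$r>3\sqrt s\,\lambda/(\kappa-K)$.
\end{itemize}
Put $R=\|\bw_\cS\|_2+\sqrt s\,\epsilon+\|\bb\|_2$. Then every $\epsilon$-path
satisfies, for all $\ell\ge1$,
\begin{equation}\label{detbound}
 \|\bbeta^{(\ell)}-\bbeta^\circ\|_2\le
 \frac{\delta^{\ell}\sqrt s\,\lambda}{K}+\frac{R}{\kappa-K},\qquad
 \|\bbeta^{(\ell)}-\bbeta^\circ\|_1\le L\sqrt s\,\|\bbeta^{(\ell)}-\bbeta^\circ\|_2 .
\end{equation}
If $R=0$, then $\bbeta^{(\ell+1)}=\bbeta^\circ$ whenever
\begin{equation}\label{separated}
 |\beta_j^{(\ell)}|\ge\gamma_1\lambda\ \text{ for all }j\in\cS
 \quad\text{and}\quad
 |\beta_j^{(\ell)}|\le\gamma_0\lambda\ \text{ for all }j\notin\cS .
\end{equation}
\end{proposition}

\subsection{Random analysis}

It remains to verify (i)--(iii). We measure the size of the residuals by
\[
 Q(\bbeta)=\frac1{n\tau^2}\sum_{i=1}^n\psi(\varepsilon_i(\bbeta))^2 .
\]
At most $nQ(\bbeta)$ residuals exceed $\tau$ in absolute value, and at most
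$4nQ(\bbeta)$ exceed $\tau/2$.

\begin{proposition}\label{prop:rsc}
Assume Condition~\ref{c:moment}, and fix $\kappa\in(0,\rho_l)$ and $L\ge1$. There
are constants $c,C>0$ with the following property. If $n\ge C(s\log d+t)$, then
with probability at least $1-e^{-t}$, ${\rm RSC}(\kappa,c\tau,L)$ holds
simultaneously at all $\bbeta\in\RR^d$ with $Q(\bbeta)\le c$.
\end{proposition}

\begin{proposition}\label{prop:score}
Under Condition~\ref{c:moment}, with probability at least $1-2e^{-t}$,
\[
 \|\bw^*\|_\infty\lesssim\bar\lambda+\tau\frac{\log d+t}n,\qquad
 \|\bw^*_\cS\|_2\lesssim\sigma_2\sqrt{\frac{s+t}n}+\tau\frac{s+t}n,\qquad
 Q(\bbeta^*)\le\frac{2\sigma_2^2}{\tau^2}+\frac tn .
\]
\end{proposition}

Under \eqref{betamin}, hypothesis (i) will hold at $\bbeta^*$ with the constant
\begin{equation}\label{Kstar}
 K_*:=\sup_{0\le u<\gamma_1}\frac{p'(u)}{\gamma_0+\gamma_1-u}
 \ \le\ \max\Big\{\frac1{\gamma_1},\frac{p'(\gamma_0)}{\gamma_0}\Big\}.
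\end{equation}
The inequality follows by treating $u\le\gamma_0$ and $u>\gamma_0$ separately.

\begin{theorem}[Weak oracle property]\label{thm:weak}
Assume Conditions~\ref{c:moment} and \ref{c:penalty}, with $K_*<\rho_l$. Fix
$\delta\in(K_*/\rho_l,1)$ and $A\ge1$, and let $C$ be a sufficiently large
constant. Suppose that \eqref{betamin} holds and
\begin{gather*}
 n\ge C(s\log d+t),\qquad \lambda\ge C\bar\lambda,\qquad
 \epsilon\le A\sigma_2/\sqrt n,\qquad b^*_\tau\le\sqrt s\,\lambda,\\
 C\max(\sigma_2,\sqrt s\,\lambda)\le\tau\le A\sigma_2\sqrt{n/(\log d+t)} .
\end{gather*}
Then with probability at least $1-3e^{-t}$, every $\epsilon$-path satisfies, for
all $\ell\ge1$,
\begin{equation}\label{weak}
 \|\bbeta^{(\ell)}-\bbeta^*\|_2+\frac{\|\bbeta^{(\ell)}-\bbeta^*\|_1}{\sqrt s}
 \lesssim\delta^\ell\sqrt s\,\lambda
 +\sigma_2\sqrt{\frac{s+t}n}+\tau\frac{s+t}n+b^*_\tau .
\end{equation}
If $\lambda\asymp\bar\lambda$, the first term on the right can be omitted once
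$\ell\ge\log(\log d+t)/\{2\log(1/\delta)\}$.
\end{theorem}

\begin{remark}\label{rmk:weak}
The rates, the probability and the order of the number of steps are those of
\cite{PSZ}. Their tolerance $n^{-1/2}$ is covered by taking $A\ge1/\sigma_2$, as
their constants may depend on $\sigma_2$. Two hypotheses differ.

(a) We assume $K_*<\rho_l$, whereas \cite{PSZ} states
$p'(\gamma_0)/\gamma_0<\rho_l$. By \eqref{Kstar}, their condition implies ours if
$\gamma_1>1/\rho_l$. Since $\gamma_1$ may always be increased, only the constant in
\eqref{betamin} is at issue. In the proof of their tightening proposition, the
previous error on $\cS$ enters with coefficient $1/\gamma_0$, which becomes
$p'(\gamma_0)/(2\gamma_0)$ in the last display. With the former coefficient
restored, their argument requires $\gamma_0>2/\rho_l$, which implies $K_*<\rho_l$.

(b) We assume $\tau\ge C\sqrt s\,\lambda$. Their proof also uses this, since it
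takes a radius $r\asymp\tau$ and needs $r\gtrsim\sqrt s\,\lambda$. For
$\lambda\asymp\bar\lambda$ it follows from $\tau\ge C\sigma_2$ once $n$ exceeds a
large multiple of $s(\log d+t)$. It is therefore no restriction when
$t\lesssim\log d$.
\end{remark}

The next proposition shows that both changes are forced. It is not used in the
proofs of the theorems.

\begin{proposition}\label{prop:sharp}
Assume Condition~\ref{c:penalty}. Let $\varepsilon\equiv0$ and $x_1\equiv1$, and
let $x_2,\ldots,x_d$ be independent and uniform on $\{\pm\sqrt{\rho_l}\}$, where
$0<\rho_l\le1$. Write $m=\gamma_0+\gamma_1$.
\begin{itemize}
\item[\rm(a)] Let $K_*>\rho_l$, $\bbeta^*=m\lambda\be_2$, $\tau\ge m\lambda$ and
$n\ge2m^2\log(4d)$. With probability at least $1/2$, some $0$-path has
$\|\bbeta^{(\ell)}-\bbeta^*\|_2\ge\gamma_0\lambda$ for all $\ell$.
\item[\rm(b)] Let $\rho_l=1$, $\bbeta^*=B(\be_2+\cdots+\be_{s+1})$ with $B>0$
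arbitrary, $\tau\le\sqrt s\,\lambda/2$ and $n\ge2s\log(4d)$. With probability at
least $1/2$, the zero sequence is a $0$-path.
\end{itemize}
\end{proposition}

These models satisfy Condition~\ref{c:moment} with $\sigma_2=1$ and an absolute
constant $\sigma_{\bx}$, and they have $b_\tau^*=0$. In (a), take
$p'(u)=(1-u/2)_+$, $\gamma_0=1.9$, $\gamma_1=2$ and $\rho_l=1/4$. Then
$p'(\gamma_0)/\gamma_0<\rho_l<1/3.9\le K_*$. For $t=2$ the error stays of order at
least $\sqrt{\log(d)/n}$, while the oracle rate is $n^{-1/2}$. Case (b) arises when
$\tau\asymp1$, $n\asymp t=s\log d$ and $s$ is large, and there the error is
unbounded in $B$. We make no claim about the boundary case $K_*=\rho_l$.

We turn to the strong oracle property, which uses more moments.

\begin{cond}\label{c:strong}
Condition~\ref{c:moment} holds, and $\EE\exp\{(\bu^\T\bx)^2/\sigma_{\bx}^2\}\le2$
for all unit vectors $\bu$. For some $\eta\in(0,1]$ and $a_\eta\ge1$, we have
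$\EE(|\varepsilon|^{2+\eta}\mid\bx)\le(a_\eta\sigma_2)^{2+\eta}$.
\end{cond}

Fix $A\ge1$, and let $q$ and $\tau$ satisfy
\begin{equation}\label{tau}
 q\ge\max(s,\log d),\qquad
 \frac{\sigma_2}{A\sqrt\theta}\le\tau\le\frac{A\sigma_2}{\sqrt\theta},
 \qquad\text{where }\theta=\frac{q+t}n .
\end{equation}

\begin{proposition}\label{prop:oracle}
Assume Condition~\ref{c:strong} and \eqref{tau}, and let $n\ge C(s\log d+q+t)$ for
a sufficiently large constant $C$. With probability at least $1-4e^{-t}$, we have
$Q(\bora)\lesssim\theta$ and
\[
 \|\bora-\bbeta^*\|_\infty+\|\nabla\hL(\bora)\|_\infty
 \lesssim\bar\lambda+\sigma_2\theta^{(1+\eta)/2}.
\]
\end{proposition}

\begin{theorem}[Strong oracle property]\label{thm:strong}
Assume Conditions~\ref{c:penalty} and \ref{c:strong}, with
$\delta:=2.5/(\rho_l\gamma_0)<1$. Suppose that \eqref{betamin} and \eqref{tau}
hold, that $\lambda=C_1\bar\lambda$, and that
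\[
 n\ge C_2\max\{s\log d+t,\ (q+t)^{1+1/\eta}(\log d)^{-1/\eta}\}.
\]
Here $C_1$ is any sufficiently large constant, and $C_2$ is sufficiently large
given $C_1$. Then with probability at least $1-5e^{-t}$, every $0$-path satisfies
\[
 \bbeta^{(\ell)}=\bora\quad\text{for all }
 \ell\ge\max\Big\{2,\ \frac{\log(\sqrt s/\delta)}{\log(1/\delta)}\Big\}.
\]
\end{theorem}

\begin{remark}
Condition~\ref{c:strong} follows from the corresponding condition in \cite{PSZ}
after rescaling $\sigma_{\bx}$. That condition also bounds
$\max_{j\notin\cS}\|\Sigma_{j\cS}\Sigma_{\cS\cS}^{-1}\|_1$ and the conditional
density of $\varepsilon$, and neither bound is needed here. The sample size and
the number of steps are those of \cite{PSZ}. The requirement $\ell\ge2$ matters
only when $s=1$, where it excludes the initial, unweighted step.
\end{remark}

\appendix

\section{Preliminaries}

We use Bernstein's inequality in the following form \cite[Theorem~2.10]{BLM}. If
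$\EE|X|^k\le\frac12k!\,v\,b^{k-2}$ for all integers $k\ge2$, then
$|\En X-\EE X|\le\sqrt{2vt/n}+bt/n$ with probability at least $1-2e^{-t}$.

Say that $W$ has \emph{scale} $B$ if $\EE e^{|W|/B}\le2$. In that case
$\EE|W|^k\le2\,k!\,B^k$ for all $k\ge1$.

\begin{lemma}\label{lem:bern}
Let $W_1,\ldots,W_N$ be functions of $\bx$ with scale $B$. Let $Z$ be a function of
$(y,\bx)$ with $|Z|\le b$ and $\EE(Z^2\mid\bx)\le\sigma^2$. With probability at
least $1-e^{-t}/2$,
\[
 \max_{j\le N}|(\En-\EE)(ZW_j)|
 \le B\bigg\{3\sigma\sqrt{\frac{t+\log(4N)}n}+b\,\frac{t+\log(4N)}n\bigg\}.
\]
\end{lemma}

\begin{proof}
Conditioning on $\bx$ gives
$\EE|ZW_j|^k\le\frac12k!\,(4\sigma^2B^2)(bB)^{k-2}$. Apply Bernstein's inequality
at level $t+\log(4N)$ and take a union bound.
\end{proof}

We apply the lemma with $Z=1$ or with $Z=\psi(\varepsilon)$. In the second case
$(\sigma,b)=(\sigma_2,\tau)$. We also fix a $1/2$-net $\cM$ of the unit vectors
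supported in $\cS$. By comparison of volumes we may take $|\cM|\le5^s$, and the
triangle inequality gives
\begin{equation}\label{net}
 \|\bg_\cS\|_2\le2\max_{\bu\in\cM}|\bu^\T\bg|\qquad\text{for all }\bg\in\RR^d .
\end{equation}

\section{Proofs of Propositions}

\subsection{Proof of Proposition~\ref{prop:det}}

Define the defect $\ba^{(\ell)}\in\RR^d$ of the weights by
\[
 a_j^{(\ell)}=\lambda_j^{(\ell)}\quad(j\in\cS),\qquad
 a_j^{(\ell)}=(2\nu\lambda-\lambda_j^{(\ell)})_+\quad(j\notin\cS).
\]
Then $\|\ba^{(0)}\|_2=\sqrt s\,\lambda$. For $j\notin\cS$, we have $a_j^{(\ell)}=0$
if $|\beta_j^{(\ell)}|\le\gamma_0\lambda$, and otherwise
$a_j^{(\ell)}\le2\nu\lambda\le K|\beta_j^{(\ell)}|$. Together with (i), this gives
\begin{equation}\label{defect}
 \|\ba^{(\ell)}\|_2\le K\|\bbeta^{(\ell)}-\bbeta^\circ\|_2 .
\end{equation}

Fix $\ell\ge1$ and let $\bD=\bbeta^{(\ell)}-\bbeta^\circ$. For $j\notin\cS$, we
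have $\xi_j\Delta_j=|\Delta_j|$ in \eqref{kkt}, and
$\lambda_j^{(\ell-1)}\ge2\nu\lambda-a_j^{(\ell-1)}$. Hence \eqref{kkt} and (ii)
yield, respectively,
\begin{align*}
 \langle\nabla\hL(\bbeta^{(\ell)}),\bD\rangle-\epsilon\|\bD\|_1
 &\le\|\ba^{(\ell-1)}\|_2\|\bD\|_2-2\nu\lambda\|\bD_\Sc\|_1,\\
 -\langle\nabla\hL(\bbeta^\circ),\bD\rangle+\epsilon\|\bD\|_1
 &\le R\|\bD\|_2+\nu\lambda\|\bD_\Sc\|_1 .
\end{align*}
Their sum is
\begin{equation}\label{basic}
 D_{\bbeta^\circ}(\bD)+\nu\lambda\|\bD_\Sc\|_1
 \le(\|\ba^{(\ell-1)}\|_2+R)\,\|\bD\|_2 .
\end{equation}

Let $B_\ell=\delta^{\ell-1}\sqrt s\,\lambda+R/(1-\delta)$. By (ii),
$R\le2\sqrt s\,\lambda$, so $B_\ell\le3\sqrt s\,\lambda/(1-\delta)<\kappa r$.
Suppose that $\|\ba^{(\ell-1)}\|_2+R\le B_\ell$, as is true for $\ell=1$. Since
$D_{\bbeta^\circ}\ge0$, \eqref{basic} gives
$\|\bD_\Sc\|_1\le(L-1)\sqrt s\,\|\bD\|_2$, and so
$\|\bD\|_1\le L\sqrt s\,\|\bD\|_2$. Now (iii) and \eqref{basic} give
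$\kappa\min(\|\bD\|_2,r)\le B_\ell<\kappa r$, and so $\|\bD\|_2\le B_\ell/\kappa$.
These are the two bounds in \eqref{detbound}. By \eqref{defect},
\[
 \|\ba^{(\ell)}\|_2+R\le\delta B_\ell+R=B_{\ell+1},
\]
which completes the induction.

Finally, \eqref{separated} implies $\ba^{(\ell)}=\bm0$. If $R=0$, the right side of
\eqref{basic} then vanishes at step $\ell+1$, and (iii) forces
$\bbeta^{(\ell+1)}=\bbeta^\circ$. \qed

\subsection{Proof of Proposition~\ref{prop:rsc}}

Put $\zeta=(\rho_l-\kappa)/4$, $M=(48\sigma_{\bx}^4/\zeta)^{1/2}$ and
$\varphi(z)=\min(z^2,M^2)$. The function $\varphi$ is $2M$-Lipschitz. Since
$\varphi(z)\ge z^2-z^4/M^2$, every unit vector $\bu$ satisfies
$\EE\varphi(\bx^\T\bu)\ge\rho_l-\zeta$. We first show that, with probability at
least $1-e^{-t}$,
\begin{equation}\label{design}
 \En\varphi(\bx^\T\bu)\ge\kappa+\zeta
 \quad\text{whenever }\|\bu\|_2=1\text{ and }\|\bu\|_1\le L\sqrt s .
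\end{equation}

Let $\alpha=\zeta/(10M\sigma_{\bx})$, $k=\lceil L^2s/\alpha^2\rceil$ and
$h=\alpha/\sqrt k$, so that $kh\ge L\sqrt s$. Consider the lattice points
\[
 \cN=\{\bv\in h\mathbb Z^d:\|\bv\|_1\le kh\}.
\]
Each is a sum of $k$ elements of $\{\bm0,\pm h\be_1,\ldots,\pm h\be_d\}$, so
$\log|\cN|\le k\log(2d+1)\lesssim s\log d$. The variables $\varphi(\bx^\T\bv)$ and
$|\bx^\T\bv|/\|\bv\|_2$, for $\bv\ne\bm0$, have constant scale. If $C$ is large,
Lemma~\ref{lem:bern} with $Z=1$ shows that, with the required probability,
\[
 (\En-\EE)\varphi(\bx^\T\bv)\ge-\zeta
 \quad\text{and}\quad
 \En|\bx^\T\bv|\le3\sigma_{\bx}\|\bv\|_2\qquad\text{for all }\bv\in\cN .
\]

Given $\bu$ as in \eqref{design}, round each coordinate toward zero to a multiple
of $h$. This gives $\bv\in\cN$ such that $\bu-\bv$ lies in the polytope
$\{\bw:\|\bw\|_\infty\le h,\ \|\bw\|_1\le kh\}$. Any linear form
$\langle\bg,\cdot\rangle$ is maximized on this polytope by placing
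$h\,{\rm sign}(g_j)$ at the $\min(k,d)$ coordinates with largest $|g_j|$. Hence
$\bu-\bv$ is a convex combination of points of $\cN$ of norm at most
$h\sqrt k=\alpha$. By convexity,
$\En|\bx^\T(\bu-\bv)|\le3\sigma_{\bx}\alpha$ and
$\EE|\bx^\T(\bu-\bv)|\le2\sigma_{\bx}\alpha$. The Lipschitz property now gives
\[
 \En\varphi(\bx^\T\bu)\ge\EE\varphi(\bx^\T\bu)-\zeta-10M\sigma_{\bx}\alpha
 \ge\rho_l-3\zeta=\kappa+\zeta,
\]
which is \eqref{design}.

The rest is deterministic. Let $r=\tau/(2M)$ and $\bD=\varrho\bu$, with $\varrho>0$
and $\bu$ as in \eqref{design}. With $z_i=\bx_i^\T\bu$,
\[
 D_{\bbeta}(\bD)=\frac1n\sum_{i=1}^n
 \{\psi(\varepsilon_i(\bbeta))-\psi(\varepsilon_i(\bbeta)-\varrho z_i)\}\,\varrho z_i .
\]
All the terms are nonnegative. If $|\varepsilon_i(\bbeta)|\le\tau/2$, the $i$th
term is at least
\[
 \varrho|z_i|\min(\varrho|z_i|,rM)\ge\varrho\min(\varrho,r)\,\varphi(z_i).
\]
There are at most $4nQ(\bbeta)$ other indices, and $\varphi\le M^2$. Therefore
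\[
 D_{\bbeta}(\bD)\ge\varrho\min(\varrho,r)\,\{\kappa+\zeta-4M^2Q(\bbeta)\}.
\]
Take $c=\min\{\zeta/(4M^2),1/(2M)\}$. \qed

\subsection{Proof of Proposition~\ref{prop:score}}

Apply Lemma~\ref{lem:bern} with $Z=\psi(\varepsilon)$, once to $x_1,\ldots,x_d$ and
once to $\{\bu^\T\bx:\bu\in\cM\}$. In view of \eqref{net}, this gives the first two
bounds. Since $e^z\le1+2z$ on $[0,1]$, we have
$\EE e^{nQ(\bbeta^*)}\le\exp(2n\sigma_2^2/\tau^2)$. Markov's inequality gives the
third. \qed

\subsection{Proof of Proposition~\ref{prop:oracle}}

Write $\bD=\bora-\bbeta^*$ and $\bg=\nabla\hL(\bora)$, so that $\bD_\Sc=\bm0$ and
$\bg_\cS=\bm0$. Note that $\theta\le1/C$. Since $\EE(\varepsilon\mid\bx)=0$ and
$|\psi(\varepsilon)-\varepsilon|\le|\varepsilon|^{2+\eta}/\tau^{1+\eta}$,
\begin{equation}\label{bias}
 b^*_\tau\le2\sigma_{\bx}(a_\eta\sigma_2)^{2+\eta}\tau^{-1-\eta}
 \lesssim\sigma_2\theta^{(1+\eta)/2}.
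\end{equation}
We work on the events of Proposition~\ref{prop:rsc}, with $\kappa=\rho_l/2$ and
$L=1$, and of Proposition~\ref{prop:score}. Two more uses of Lemma~\ref{lem:bern}
will bring the total failure probability to $4e^{-t}$.

\medskip\noindent
\emph{The oracle has few large residuals.}
By Proposition~\ref{prop:score} and \eqref{bias}, $Q(\bbeta^*)\lesssim\theta$ and
$G:=\|\nabla\hL(\bbeta^*)_\cS\|_2\lesssim\sigma_2\sqrt\theta$. For large $C$, it
follows that ${\rm RSC}(\kappa,c\tau,1)$ holds at $\bbeta^*$ and that
$G<\kappa c\tau$. As $\langle\bg,\bD\rangle=0$, we have
$D_{\bbeta^*}(\bD)\le G\|\bD\|_2$. Hence
\begin{equation}\label{oral2}
 \|\bD\|_2\le G/\kappa\lesssim\sigma_2\sqrt\theta,\qquad
 D_{\bbeta^*}(\bD)\lesssim\sigma_2^2\theta .
\end{equation}
Because $\psi$ is nondecreasing and $1$-Lipschitz, we can write
\[
 \psi(\varepsilon_i(\bbeta^*))-\psi(\varepsilon_i(\bora))=\omega_i\,\bx_i^\T\bD,
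 \qquad 0\le\omega_i\le1,
\]
with $\omega_i=1$ when both residuals lie in $[-\tau,\tau]$. The mean square of
these differences is at most
$n^{-1}\sum_i\omega_i(\bx_i^\T\bD)^2=D_{\bbeta^*}(\bD)$. Therefore
\begin{equation}\label{few}
 Q(\bora)\le2Q(\bbeta^*)+\frac{2D_{\bbeta^*}(\bD)}{\tau^2}\lesssim\theta,\qquad
 \frac1n\sum_{i=1}^n(1-\omega_i)\le Q(\bbeta^*)+Q(\bora)\lesssim\theta .
\end{equation}

\medskip\noindent
\emph{An identity for both sup-norms.}
With $H=n^{-1}\sum_i\omega_i\bx_i\bx_i^\T$, we have exactly
$\bg=\nabla\hL(\bbeta^*)+H\bD$. Let $\Omega$ be $\Sigma_{\cS\cS}^{-1}$ padded with
zeros to size $d\times d$, and define the nonrandom vectors
\[
 \bv_j=-\Omega\be_j\quad(j\in\cS),\qquad
 \bv_j=\be_j-\Omega\Sigma\be_j\quad(j\notin\cS).
\]
They satisfy $\|\bv_j\|_2\lesssim1$, since $\|\Omega\|_2\le1/\rho_l$ and
$\|\Sigma\|_2\le4\sigma_{\bx}^2$. From $\Omega\bg=\bm0$ and $\Omega\Sigma\bD=\bD$
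we obtain
\begin{equation}\label{identity}
 \bv_j^\T\nabla\hL(\bbeta^*)+\bv_j^\T(H-\Sigma)\bD=\bv_j^\T(\bg-\Sigma\bD)=
 \begin{cases}\Delta_j,&j\in\cS,\\ g_j,&j\notin\cS.\end{cases}
\end{equation}
It suffices to bound the two terms on the left, uniformly in $j$.

For the first term, apply Lemma~\ref{lem:bern} with $Z=\psi(\varepsilon)$ to the
variables $\bv_j^\T\bx$. Since $\tau(\log d+t)/n\le A\bar\lambda$, this gives
$|\bv_j^\T\nabla\hL(\bbeta^*)|\lesssim\bar\lambda+b^*_\tau$.

For the second, let $j\le d$ and $\bu\in\cM$, and put
$W=(\bv_j^\T\bx)(\bu^\T\bx)$ and $W'=|W|\,I(|W|>\theta^{-1/2})$. By
Condition~\ref{c:strong} and $|ab|\le(a^2+b^2)/2$, both have constant scale. There
are at most $2d\,5^s$ such variables, and $\log(8d\,5^s)\lesssim q$. By
Lemma~\ref{lem:bern} with $Z=1$, all their sample means are within
$O(\sqrt\theta)$ of their expectations. Also
$\EE W'\le\sqrt\theta\,\EE W^2\lesssim\sqrt\theta$. Using
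$|W|\le\theta^{-1/2}+W'$ and \eqref{few}, we get
\[
 |\bv_j^\T(H-\Sigma)\bu|\le|(\En-\EE)W|
 +\frac{\theta^{-1/2}}n\sum_{i=1}^n(1-\omega_i)+\En W'\lesssim\sqrt\theta .
\]
By \eqref{net} and \eqref{oral2}, it follows that
$|\bv_j^\T(H-\Sigma)\bD|\lesssim\sigma_2\theta\le\sigma_2\theta^{(1+\eta)/2}$.
Substitute the two bounds into \eqref{identity} and use \eqref{bias}. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

We use Hoeffding's inequality \cite[Theorem~2.8]{BLM}: if $|X|\le1$, then
$|\En X-\EE X|>z$ with probability at most $2e^{-nz^2/2}$.

(a) With probability at least $1/2$, $|\En(x_jx_2)|\le1/m$ for all $j\ne2$. Set
$z_0=0$, $z_\ell=\{m-p'(z_{\ell-1})/\rho_l\}_+$ and
$\bbeta^{(\ell)}=z_\ell\lambda\be_2$. All residuals at $\bbeta^{(\ell)}$ lie in
$[-\tau,\tau]$. So the second coordinate of $\nabla\hL(\bbeta^{(\ell)})$ is
$-\rho_l(m-z_\ell)\lambda$, and the others are at most $\lambda$ in absolute value.
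Thus \eqref{kkt} holds with $\epsilon=0$. Since $K_*>\rho_l$, some
$u\in[0,\gamma_1)$ has $p'(u)>\rho_l(m-u)$. As $p'$ is nonincreasing,
$z_{\ell-1}\le u$ implies $z_\ell\le u$. The error is therefore always at least
$(m-u)\lambda\ge\gamma_0\lambda$.

(b) Let $\mu_j=\EE\{\psi(y)x_j\}$. The $x_j$ are orthonormal, so
$\sum_j\mu_j^2\le\tau^2$. By symmetry the $\mu_j$ are equal on $\cS$ and vanish off
$\cS$, so $|\mu_j|\le\tau/\sqrt s$. Hoeffding's inequality gives
$\|\nabla\hL(\bm0)\|_\infty\le2\tau/\sqrt s\le\lambda$ with probability at least
$1/2$. On that event the zero sequence satisfies \eqref{kkt} with $\epsilon=0$.
\qed

\section{Proofs of Theorems}

\subsection{Proof of Theorem~\ref{thm:weak}}

Take $K=K_*$ and $\kappa=K_*/\delta<\rho_l$, and define $\nu$ and $L$ by
\eqref{consts}. The events of Propositions~\ref{prop:rsc} and \ref{prop:score} hold
together with probability at least $1-3e^{-t}$. On them we check the hypotheses of
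Proposition~\ref{prop:det} for $\bbeta^\circ=\bbeta^*$.

For (i), the weight $p'_\lambda(|z|)$ vanishes if $|z|\ge\gamma_1\lambda$.
Otherwise \eqref{Kstar} and \eqref{betamin} give
\[
 p'_\lambda(|z|)\le K_*\{(\gamma_0+\gamma_1)\lambda-|z|\}\le K_*|z-\beta_j^*| .
\]
For (ii), take $\bw=\bw^*$, so that $\|\bb\|_2=b^*_\tau\le\sqrt s\,\lambda$. The
upper bounds on $\tau$ and $\epsilon$ give
$\|\bw^*\|_\infty+\epsilon\lesssim\bar\lambda$, and hence
$\|\bw^*\|_\infty+\epsilon\le\nu\lambda$ for large $C$. For (iii), a large $C$
ensures both $Q(\bbeta^*)\le2/C^2+1/C\le c$ and
$c\tau>3\sqrt s\,\lambda/(\kappa-K)$.

Now \eqref{weak} follows from \eqref{detbound} and the bound on $\|\bw^*_\cS\|_2$.
For the last assertion, the stated range of $\ell$ gives
$\delta^\ell\bar\lambda\le\sigma_2/\sqrt n$. \qed

\subsection{Proof of Theorem~\ref{thm:strong}}

Take $K=1/(0.8\gamma_0)$ and $\kappa=\rho_l/2$, so that $K/\kappa=\delta$, and
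define $\nu$ and $L$ by \eqref{consts}. The sample size condition implies
\[
 \theta\le1/C_2\qquad\text{and}\qquad
 \theta^2\le\theta^{1+\eta}\le(\log d)/n .
\]
The events of Propositions~\ref{prop:rsc} and \ref{prop:oracle} therefore hold
together with probability at least $1-5e^{-t}$. Since
$\sigma_2\theta^{(1+\eta)/2}\le\bar\lambda$, for large $C_1$ we have on these
events
\[
 \|\bora-\bbeta^*\|_\infty\le0.2\gamma_0\lambda,\qquad
 \|\nabla\hL(\bora)\|_\infty\le\nu\lambda .
\]
In particular, $|\hat\beta^{\rm ora}_j|\ge(\gamma_1+0.8\gamma_0)\lambda$ for
$j\in\cS$.

We apply Proposition~\ref{prop:det} with $\bbeta^\circ=\bora$. Hypothesis (i) holds
because $p'_\lambda(|z|)$ vanishes when
$|z-\hat\beta_j^{\rm ora}|\le0.8\gamma_0\lambda$ and never exceeds $\lambda$.
Hypothesis (ii) holds with $\bw=\nabla\hL(\bora)$, $\bb=\bm0$ and $\epsilon=0$, and
then $R=0$. Hypothesis (iii) holds with $r=c\tau$ for large $C_2$, because
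$Q(\bora)\lesssim1/C_2$ and
\[
 \frac{s\lambda^2}{\tau^2}\le(AC_1)^2s\theta^2
 \le(AC_1)^2\,\frac{s\log d}n\le\frac{(AC_1)^2}{C_2}.
\]
For $\ell$ in the stated range, $\ell-1\ge1$ and $\delta^{\ell-1}\sqrt s\le1$. So
\eqref{detbound} gives
\[
 \|\bbeta^{(\ell-1)}-\bora\|_2\le\lambda/K=0.8\gamma_0\lambda .
\]
Thus $\bbeta^{(\ell-1)}$ satisfies \eqref{separated}, and $\bbeta^{(\ell)}=\bora$.
\qed

\end{document}
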